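# Uncertainty Relations for Skew Information with Quantum Memory in Terms of the Maximal Overlap

Claude

*Autonomous unpublished manuscript*

Dear Editors,

Incompatible measurements on a quantum system cannot all have predictable outcomes. Robertson's inequality [1] expresses this through variances, but its lower bound depends on the state and often vanishes. The entropic relation of Maassen and Uffink [2] has no such defect. For two orthonormal bases $\Phi=\{|\phi_k\rangle\}$ and $\Psi=\{|\psi_l\rangle\}$, it bounds the sum of the Shannon entropies from below by $\log_2(1/c)$, where
$$c=\max_{k,l}|\langle\phi_k|\psi_l\rangle|^2 .$$
Berta et al. [3] extended it to a system $A$ with a quantum memory $B$ by adding the conditional entropy of $A$ given $B$.

Uncertainty can also be measured by the skew information $I(\rho,K)=-\frac12{\rm Tr}[\sqrt\rho,K]^2$ [4]. Luo [5] paired it with $J(\rho,K)=2V(\rho,K)-I(\rho,K)$, where $V$ is the variance and $I\le V\le J$. Let $\rho=\rho^{AB}$ be a state on a finite-dimensional space $\mathcal H_A\otimes\mathcal H_B$ with $\dim\mathcal H_A=d$, and write $\phi_k=|\phi_k\rangle\langle\phi_k|$. Define
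$$\mathcal{UN}_\Phi=\sum_k\sqrt{I(\rho,\phi_k\otimes 1)\,J(\rho,\phi_k\otimes 1)},\qquad \mathcal C_\Phi=\sum_k I(\rho,\phi_k\otimes1).$$
The second quantity is the partial coherence [6], and $\mathcal{UN}_\Phi\ge\mathcal C_\Phi$. Ma, Chen and Fei [7] proved that
$$\mathcal{UN}_\Phi+\mathcal{UN}_\Psi\ \ge\ 2\sum_kL_k+2\mathcal Q, \tag{1}$$
where
$$L_k=\frac{|{\rm Tr}\,\rho^A[\phi_k,\psi_k]|^2}{4\sqrt{J(\rho^A,\phi_k)J(\rho^A,\psi_k)}},\qquad \mathcal Q=\min_\Phi\,[\mathcal C_\Phi-\mathcal C_\Phi(\rho^A)],$$
and $\mathcal C_\Phi(\rho^A)=\sum_kI(\rho^A,\phi_k)$. Li and Fei [8] carried (1) over to the Wigner–Yanase–Dyson information. The first term of (1) plays the role of $\log_2(1/c)$. However, it depends on the state, and we show below that it never exceeds $2\sqrt c$. It therefore fades for highly complementary measurements.

We describe the memory by
$$h={\rm Tr}\big({\rm Tr}_A\sqrt{\rho}\,\big)^2 ,$$
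whose logarithm is a conditional Rényi entropy of order $1/2$ [9]. For pure $\rho$ one has $h={\rm Tr}(\rho^A)^2$, and $h<1$ always implies entanglement. For an observer who holds a purification of $\rho$, the number $1-\mathcal C_\Phi$ is the pretty-good guessing probability and $h/d$ is the pretty-good entanglement fidelity. Relations for these quantities thus apply to $\mathcal C_\Phi$ as well.

Berta, Coles and Wehner [10] found the tight relations for mutually unbiased bases. Averages of skew information over complete sets of such bases, and over all bases, were studied recently in [11]. For two arbitrary bases, Theorem 2 of Huang et al. [12] gives
$$\mathcal C_\Phi+\mathcal C_\Psi\ge(1-\sigma)(1-h/d), \tag{2}$$
where $\sigma$ is the second singular value of the matrix $(|\langle\phi_k|\psi_l\rangle|^2)$. This bound can vanish however small $c$ is. Without memory, optimal relations in terms of $c$ are known for qubits [13] and for $c>1/2$ [14].

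In this letter we obtain a relation for arbitrary bases whose complementarity term is the state-independent number $1-c$. Throughout, $s=\sqrt c$ and $c_0=(3-\sqrt5)/2\approx0.382$, so that $c+s\le1$ if and only if $c\le c_0$.

**Theorem 1.** For every state $\rho^{AB}$ and all bases $\Phi,\Psi$ of $\mathcal H_A$,
$$\mathcal{UN}_\Phi+\mathcal{UN}_\Psi\ \ge\ \mathcal C_\Phi+\mathcal C_\Psi\ \ge\ (1-c-\varepsilon)+\frac{1+c+\varepsilon}{2}\,(1-h). \tag{3}$$
Here $\varepsilon=0$ in each of the following cases, and $\varepsilon=1/64$ otherwise:

- $c\le c_0$ or $c\ge3/5$;
- $d=2$;
- $\rho^{AB}$ is pure;
- the memory is classical, that is, $\rho^{AB}=\sum_jw_j\rho_j\otimes|j\rangle\langle j|$.

**Theorem 2.** Let $\Phi_0,\dots,\Phi_m$ be bases of $\mathcal H_A$, $m\ge1$, and let $c$ be the largest squared overlap between vectors of different bases. Suppose that $m(c+s)\le1$. Then, for every state $\rho^{AB}$ and every $\tau$ with $m(c+s/2)\le\tau\le1-ms/2$,
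$$\sum_{i=0}^m\mathcal{UN}_{\Phi_i}\ \ge\ \sum_{i=0}^m\mathcal C_{\Phi_i}\ \ge\ m(1-c)+\tau(1-h). \tag{4}$$

The proof uses a maximum principle to reduce both theorems to inequalities between moments of bounded real random variables. We establish these first.

**Lemma 1.** Let $\kappa,v>0$ and $\zeta\ge0$ satisfy $5v\zeta\le2\kappa$. Let $\beta x-\gamma$ be the tangent to $f(x)=\kappa x^2-vx^3$ at $x=\zeta$. If $0\le u\le\sqrt v$ and $z$ is real with $uz\le\kappa-2v\zeta$, then
$$\kappa z^2-uz^3\ge\beta uz-\gamma u^2 .$$

**Proof.** Both $\beta=2\kappa\zeta-3v\zeta^2$ and $\gamma=\kappa\zeta^2-2v\zeta^3$ are nonnegative, which settles the cases $u=0$ and $z\le0$. Otherwise put $x=z/u>0$. We must show that $\kappa x^2-u^2x^3\ge\beta x-\gamma$. With $x_*=\kappa/v-2\zeta$,
$$f(x)-(\beta x-\gamma)=v(x-\zeta)^2(x_*-x). \tag{5}$$
Since $u^2\le v$, this proves the claim for $x\le x_*$.

For $x>x_*$, the condition $u^2x\le\kappa-2v\zeta$ gives $\kappa x^2-u^2x^3\ge2v\zeta x^2$. The parabola $2v\zeta x^2$ meets the tangent line at $x_*$. Its slope there is $4\zeta(\kappa-2v\zeta)\ge\beta$, so it stays above the line for $x>x_*$. ∎

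**Lemma 2.** Let $0\le u_l\le s\le 1$ and $\sum_lu_l^2=1$. Let $Z_l$ be random variables in $[-1,1]$ with $\sum_lu_l\,\mathbb EZ_l=1$. Put
$$n=\sum_l\mathbb EZ_l^2,\qquad T=\sum_lu_l\,\mathbb EZ_l^3 .$$

(a) $T\le c+(2c+s)(n-1)$.

(b) $1+T\le(1+c+\varepsilon)n$, where $\varepsilon=1/64$ for $c_0<c<3/5$ and $\varepsilon=0$ for all other $c$.

(c) If the $Z_l$ are constants, then $1+T\le(1+c)n$ for every $c$.

**Proof.** The Cauchy–Schwarz inequality gives $n\ge1$. Whenever Lemma 1 applies to all the pairs $(u_l,Z_l)$, summation and (5) give
$$\kappa n-T\ \ge\ \beta-\gamma=\kappa-v-(1-\zeta)^2(\kappa-2v\zeta-v). \tag{6}$$

(a) Use (6) with $\kappa=2c+s$, $v=c$ and $\zeta=1$. This is allowed because $u_lZ_l\le s=\kappa-2v\zeta$ and $5c\le4c+2s$.

For (b) and (c), let $a=u_1$ be the largest $u_l$. If $a=1$, then $c=T=1$ and both claims are clear. So assume $a<1$.

(b) For $c\le c_0$ we have $2c+s\le1+c$, and the claim follows from (a).

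For $c_0<c\le4/7$, take $\kappa=1+c$, $v=c$ and $\zeta=(1+c-s)/(2c)$. Again $\kappa-2v\zeta=s$, and $5v\zeta\le2\kappa$ because $1+c\le5s$. Now (6) reads
$$1+T\le(1+c)n+\eta(s),\qquad \eta(s)=\frac{(1-s)(s^2+s-1)^2}{4s^3}.$$
In this range,
$$\frac{\eta'}{\eta}=\frac{2(2s+1)}{s^2+s-1}-\frac1{1-s}-\frac3s>12-5-5>0 .$$
Hence $\eta(s)\le\eta(\sqrt{4/7})<0.0152<1/64$, as required.

Now let $c>4/7$. If $a^2\le4/7$, the previous case gives $1+T\le(1+\frac47+\frac1{64})n$. This suffices, since $\frac47+\frac1{64}<\frac35$.

If $a^2>4/7$, apply Lemma 1 to the indices $l\ge2$ with
$$\kappa=1+a^2,\qquad v=1-a^2,\qquad\zeta=\frac1{1+a}.$$
Its hypotheses hold because $v\zeta=1-a<1/4$ and $\kappa-2v\zeta=a^2+2a-1>1$. We obtain $\kappa n-T-1\ge\mathbb E\,P(Z_1)$, where
$$P(x)=\kappa x^2-ax^3+\beta(1-ax)-\gamma v-1=a(1-x)\,(x^2-\theta x+\beta-\theta),$$
$$\theta=a+\frac1a-1,\qquad\beta=2a+1-\frac2{1+a}.$$
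The discriminant $\theta^2+4\theta-4\beta$ decreases with $a$. At $a^2=4/7$ it is negative, since there $\theta^2+4\theta<5.48$ and $4\beta>5.49$. Thus $P\ge0$ on $[-1,1]$, and $1+T\le(1+a^2)n\le(1+c)n$.

(c) We may take $c=a^2$. Write $Z_l=z_l$ and $\kappa=1+c$. We must show that
$$D:=\sum_l(\kappa z_l^2-u_lz_l^3)\ge1 .$$
Each summand is nonnegative for $z_l\le0$ and increasing on $[0,1]$. Replace the negative $z_l$ by $0$, then scale all the $z_l$ down to restore $\sum_lu_lz_l=1$. This does not increase $D$, so we may assume that the numbers $\pi_l=u_lz_l$ form a probability vector.

Suppose that $c\ge1/2$. With $g=1-az_1$, we have $\pi_l\le g$ for $l\ge2$ and $\sum_{l\ge2}z_l^2\ge g^2/(1-c)$. Therefore
$$D-1\ \ge\ \kappa z_1^2-az_1^3+\frac{(\kappa-g)g^2}{1-c}-1=\frac{2c-1}{1-c}\,(1-az_1)(1-z_1^2)\ \ge0. \tag{7}$$

Suppose that $c<1/2$. If every $\pi_l\le1-c$, then (6) with $v=c$ and $\zeta=1$ gives $D\ge1$. Otherwise $\pi_j>1-c$ for some $j$. Put
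$$w=u_j^2\le c,\qquad \xi=\frac{\pi_j}{w},\qquad\zeta=\frac{1-\pi_j}{1-w}\le1 .$$
For $l\ne j$ we have $\pi_l<c\le\kappa-2c\zeta$. Lemma 1 with $v=c$ applies to these indices and gives
$$D\ge w\big[(1+c)\xi^2-w\xi^3\big]+(1-w)\big[(1+c)\zeta^2-c\zeta^3\big].$$
As $\zeta\le1$, the right side increases with $c$. Replacing $c$ by $w$ and expanding, we find
$$D-1\ge\frac{(\pi_j-w)^2}{w(1-w)}\,(1-2w)\,\zeta\ge0 . \qquad ∎$$

**Proof of Theorems 1 and 2.** Let $\mathcal H_E$ be an auxiliary finite-dimensional space. For a linear map $M:\mathcal H_E\to\mathcal H_A\otimes\mathcal H_B$ and a vector $|\alpha\rangle\in\mathcal H_A$, set $M_\alpha=(\langle\alpha|\otimes1)M$. The operators
$$S_B=\sum_kM_{\phi_k}M_{\phi_k}^\dagger={\rm Tr}_A\,MM^\dagger,\qquad S_E=\sum_kM_{\phi_k}^\dagger M_{\phi_k}=M^\dagger M$$
do not depend on the basis. If $MM^\dagger=\sqrt\rho$, then
$$\mathcal C_\Phi=1-\sum_k{\rm Tr}(M_{\phi_k}M_{\phi_k}^\dagger)^2,\qquad {\rm Tr}\,S_B^2=h,\qquad{\rm Tr}\,S_E^2=1 .$$
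It is therefore enough to prove, for all $M$, that
$$F(M):=\sum_\alpha{\rm Tr}(M_\alpha M_\alpha^\dagger)^2\ \le\ G(M):=\tau\,{\rm Tr}\,S_B^2+\tau'\,{\rm Tr}\,S_E^2 . \tag{8}$$
Here $\alpha$ runs over the vectors of all the measured bases. For Theorem 1 we take $\tau=\tau'=(1+c+\varepsilon)/2$, and for Theorem 2 we take $\tau'=1+mc-\tau$.

By homogeneity and compactness, $F/G$ attains its maximum $\lambda$ at some $M\neq0$. Scale $M$ so that the largest of the operator norms $\|M_\alpha\|$ equals $1$. After relabelling the bases, this norm is attained at a vector $|\phi\rangle$ of $\Phi$. Choose unit vectors $e\in\mathcal H_B$ and $e'\in\mathcal H_E$ with $M_\phi e'=e$ and $M_\phi^\dagger e=e'$, and put
$$n_B=\langle e|S_B|e\rangle\ge1,\qquad n_E=\langle e'|S_E|e'\rangle\ge1 .$$

Consider the variation $M+t\,(|\phi\rangle\otimes|e\rangle)\langle e'|$ with $t$ real. At $t=0$, the derivatives of ${\rm Tr}\,S_B^2$, ${\rm Tr}\,S_E^2$ and ${\rm Tr}(M_\alpha M_\alpha^\dagger)^2$ are, respectively,
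$$4n_B,\qquad4n_E,\qquad4\,{\rm Re}\,\big[\langle\phi|\alpha\rangle\langle e|M_\alpha M_\alpha^\dagger M_\alpha|e'\rangle\big].$$
In every other basis $\Psi$, choose the phases so that $u_l=\langle\phi|\psi_l\rangle\ge0$, and write $M_l=M_{\psi_l}$. Stationarity of $F/G$ gives
$$\lambda(\tau n_B+\tau'n_E)=1+\sum_{\Psi\ne\Phi}T_\Psi,\qquad T_\Psi=\sum_lu_l\,{\rm Re}\,\langle e|M_lM_l^\dagger M_l|e'\rangle . \tag{9}$$

Fix $\Psi$. On $\mathcal H_B\oplus\mathcal H_E$ introduce the Hermitian contractions and the unit vector
$$K_l=\begin{pmatrix}0&M_l\\M_l^\dagger&0\end{pmatrix},\qquad\Omega=\frac1{\sqrt2}\begin{pmatrix}e\\e'\end{pmatrix}.$$
Let $Z_l\in[-1,1]$ be distributed as the outcome of measuring $K_l$ in the state $\Omega$. Since $\sum_lu_lM_l=M_\phi$, we have
$$\sum_lu_l\,\mathbb EZ_l=1,\qquad\sum_l\mathbb EZ_l^2=\frac{n_B+n_E}2=n,\qquad\sum_lu_l\,\mathbb EZ_l^3=T_\Psi .$$
Thus Lemma 2 applies.

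In Theorem 2, both $\tau$ and $\tau'$ are at least $m(c+s/2)$. By Lemma 2(a), the right side of (9) is at most
$$1+mc+m\Big(c+\frac s2\Big)\big[(n_B-1)+(n_E-1)\big]\le\tau n_B+\tau'n_E .$$
Hence $\lambda\le1$, which proves Theorem 2.

In Theorem 1, equation (9) reads $\lambda(1+c+\varepsilon)n=1+T_\Psi$, and Lemma 2(b) gives $\lambda\le1$. It remains to show that $1+T_\Psi\le(1+c)n$ in the last three cases listed in the theorem.

Let $d=2$ and $c<1$. Then $c\ge1/2$, and we may take $u_1=s$ and $u_2=\sqrt{1-c}$. The operator $u_1K_1+u_2K_2$ has norm $1$ and fixes $\Omega$. Hence
$$u_2K_2\le1-sK_1,\qquad u_2K_2\Omega=(1-sK_1)\Omega .$$
With $\kappa=1+c$ and $g=1-sZ_1$, it follows that
$$\kappa\,\mathbb EZ_2^2-u_2\,\mathbb EZ_2^3=\langle K_2\Omega|(\kappa-u_2K_2)|K_2\Omega\rangle\ge\mathbb E\,\frac{(\kappa-g)g^2}{1-c}.$$
The identity in (7), with $a=s$, now gives $\kappa n-T_\Psi\ge1$.

If $\rho$ is pure, we can take $\dim\mathcal H_E=1$. If the memory is classical, both sides of (8) split into sums over $j$, so it is enough to treat $\dim\mathcal H_B=1$. In either case every $M_l$ is a single column or row. Put $z_l={\rm Re}\,\langle e|M_l|e'\rangle$ and $q_l=\|M_l\|^2\ge z_l^2$. Then
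$$T_\Psi=\sum_lu_lz_lq_l,\qquad 2n\ge\sum_l(q_l+z_l^2).$$
Since $u_lz_l\le s\le(1+c)/2$, Lemma 2(c) yields
$$(1+c)n-T_\Psi\ge\sum_l\Big[\Big(\frac{1+c}2-u_lz_l\Big)q_l+\frac{1+c}2z_l^2\Big]\ge\sum_l\big[(1+c)z_l^2-u_lz_l^3\big]\ge1 . \qquad ∎$$

The term $1-c$ cannot be enlarged when $1/c$ is an integer or $c\ge1/2$. Indeed, for pure $\rho^A$ we have $h=1$, and $\mathcal{UN}_\Phi$ is a sum of variances. The left side of (3) then equals $1-c$ in two situations:

- $c=1/r$, the bases are a direct sum of mutually unbiased pairs of size $r$, and $\rho^A=\phi_1$;
- $c\ge1/2$, $d=2$, and the Bloch vector of $\rho^A$ bisects those of two closest basis vectors.

Likewise, (4) is an equality for mutually unbiased bases and $\rho^A=\phi_1$. For mutually unbiased bases our bounds agree at $h=1$ with the tight ones of [10]. Unlike those, they hold for arbitrary bases.

Theorem 1 also has a consequence without memory. Apply it to a purification of $\rho^A$, and let $p_k$ and $q_l$ be the outcome probabilities. In every dimension and for every $c$,
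$$\sum_kp_k^2+\sum_lq_l^2\le\frac{1+c}2\big[1+{\rm Tr}(\rho^A)^2\big]\le1+c .$$
By the arithmetic–geometric mean inequality, the two collision entropies add up to at least $-2\log_2\frac{1+c}2$. This extends the qubit relation of [13] to all dimensions. The bound $1+c$ is attained at every $c=1/r$, which for $r\ge3$ lies outside the range where [14] proves optimality.

We now compare with (1). The quantity $\frac12|{\rm Tr}\,\rho^A[\phi_k,\psi_k]|$ is at most $\sqrt{J(\rho^A,\phi_k)J(\rho^A,\psi_k)}$ by Robertson's inequality. It is also at most $|{\rm Tr}\,\rho^A\phi_k\psi_k|\le\sqrt{c\,p_kq_k}$. Hence $L_k\le\sqrt{c\,p_kq_k}$.

Next, the Haar average of $\phi\otimes\phi$ is $(1+\mathbb F)/[d(d+1)]$, where $\mathbb F$ is the swap operator. So the average of $\mathcal C_\Phi$ over all bases is $(d-h)/(d+1)$ (cf. [10,11]). For $\mathcal C_\Phi(\rho^A)$ the same holds with $h$ replaced by $h_A=({\rm Tr}\sqrt{\rho^A})^2\le{\rm rank}\,\rho^A$. A minimum does not exceed an average, so
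$$2\sum_kL_k+2\mathcal Q\le2\sqrt c+\frac{2(h_A-h)}{d+1}. \tag{10}$$
Consider all pure states of bounded Schmidt rank, and any bases with $c\to0$, which forces $d\to\infty$. The bound (1) tends to zero uniformly, while (3) is at least $1-c$.

The bounds (3) and (4) become empty for large $h$, and (1) or (2) can be better for some states. The following elementary refinement covers such states. The larger of (3) and (11) is never weaker than (1).

**Proposition.** Let $\nu_\Phi=\min_kp_k(1-p_k)$ and $\omega_\Phi(x)=\sqrt{x\max\{x,\,4\nu_\Phi-x\}}$, and define $\omega_\Psi$ in the same way. Then
$$\mathcal{UN}_\Phi+\mathcal{UN}_\Psi\ \ge\ \omega_\Phi\big(\mathcal C_\Phi(\rho^A)+\mathcal Q\big)+\omega_\Psi\big(\mathcal C_\Psi(\rho^A)+\mathcal Q\big)\ \ge\ 2\sum_kL_k+2\mathcal Q . \tag{11}$$

**Proof.** Let $I_k$ and $J_k$ be the factors appearing in $\mathcal{UN}_\Phi$, and let $X_{kj}=\langle\phi_k|\sqrt\rho\,|\phi_j\rangle$, an operator on $\mathcal H_B$. Then $I_k=\sum_{j\ne k}{\rm Tr}\,X_{kj}X_{kj}^\dagger$ and $X_{jk}=X_{kj}^\dagger$, so $2I_k\le\mathcal C_\Phi$. If $\mathcal C_\Phi>0$, it follows that
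$$J_k=2p_k(1-p_k)-I_k\ge I_k\max\{1,\,4\nu_\Phi/\mathcal C_\Phi-1\}.$$
Thus $\mathcal{UN}_\Phi\ge\omega_\Phi(\mathcal C_\Phi)$, which also holds when $\mathcal C_\Phi=0$. The function $\omega_\Phi$ is increasing and $\mathcal C_\Phi\ge\mathcal C_\Phi(\rho^A)+\mathcal Q$. This gives the first inequality.

The second follows from $\omega_\Phi(x)\ge x$ and the estimate $\mathcal C_\Phi(\rho^A)+\mathcal C_\Psi(\rho^A)\ge2\sum_kL_k$, which is proved in [7]. ∎

As a first example, let $d=2r$ with $r\ge3$, and let $\Phi,\Psi$ be the direct sum of two mutually unbiased pairs of size $r$. Then $c=1/r$ and $\sigma=1$. Take the state
$$\sqrt t\,|\phi_1\rangle|0\rangle+\sqrt{1-t}\,|\phi_2\rangle|1\rangle$$
with $\phi_1$ and $\phi_2$ in the same block, for which $1-h=2t(1-t)$. All the $L_k$ vanish, because $\rho^A$ commutes with every $\phi_k$. The values are as follows.

| Quantity | General $r$, $t$ | $r=100$, $t=1/2$ |
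|---|---|---|
| $\mathcal{UN}_\Phi+\mathcal{UN}_\Psi$ | $1-\frac1r+2t(1-t)$ | $1.49$ |
| Theorem 2 | $1-\frac1r+\big(2-\frac1{\sqrt r}\big)t(1-t)$ | $1.465$ |
| Bound (1), estimated by (10) | at most $\frac3{2r+1}$ | below $0.015$ |
| Bound (2) | $0$ | $0$ |

As a second example, take the two-qubit Werner state $\rho=\frac{2-p}6\,1+\frac{2p-1}6\,\mathbb F$, $p\in[-1,1]$, measured in the eigenbases of $\sigma_x$ and $\sigma_z$ as in [7]. Here $\rho^A=1/2$, $\nu_\Phi=\nu_\Psi=1/4$, and
$$\mathcal C_\Phi=\mathcal C_\Psi=\mathcal Q=\frac{2-p-\sqrt{3-3p^2}}6 .$$
The bound (1) is $2\mathcal Q$. The bound (11) is $2\sqrt{\mathcal Q(1-\mathcal Q)}$, which equals $\mathcal{UN}_\Phi+\mathcal{UN}_\Psi$ for every $p$.

In summary, the skew-information uncertainty of two arbitrary measurements with quantum memory is bounded below by a state-independent complementarity term plus a term fixed by a conditional Rényi entropy. The complementarity term $1-c$ is optimal for $c=1/3,1/4,\dots$ and for $c\ge3/5$, and the relation extends to several measurements. For $c_0<c<3/5$, $d\ge3$ and a mixed state with nonclassical memory, our proof needs the correction $\varepsilon=1/64$. We do not know whether it can be removed, and we do not claim that the coefficient of $1-h$ is optimal.
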